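\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\wedge}
\newcommand{\hK}{\widehat K}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\dv}{div}

\title{A convexity proof of the Kobayashi--Hitchin correspondence\\
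over generalized K\"ahler manifolds of symplectic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Goto proved that a generalized holomorphic vector bundle over a compact generalized K\"ahler manifold of symplectic type has an Einstein--Hermitian metric if and only if it is $\psi$-polystable. We give a short proof that uses only the Hahn--Banach theorem and linear analysis. A separation argument gives, on every bundle, a nonzero semipositive subsolution of the Einstein--Hermitian equation. Its determinant is constant. If the constant is zero, the kernel of the subsolution destabilizes the bundle. Otherwise the subsolution is a smooth Einstein--Hermitian metric.
\end{abstract}
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, the holomorphic vector bundles that carry an Einstein--Hermitian metric are exactly the polystable ones. The necessity of polystability is due to Kobayashi \cite{Ko} and L\"ubke \cite{Lu}, and its sufficiency to Donaldson \cite{Do1,Do2} and Uhlenbeck--Yau \cite{UY}.

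In the generalized geometry of Hitchin \cite{Hi1} and Gualtieri \cite{Gu}, holomorphic bundles are replaced by generalized holomorphic bundles, among which are co-Higgs bundles and Poisson modules \cite{Hi2}. Let $E$ be such a bundle over a compact generalized K\"ahler manifold $(M,\J,\J_\psi)$ of symplectic type, where $\psi=e^{b-i\omega}$. Goto attaches a mean curvature $K_h$ to each Hermitian metric $h$ on $E$, and calls $h$ Einstein--Hermitian if
\begin{equation}\label{EH}
K_h=\lambda\,\mathrm{id}_E
\end{equation}
for a real constant $\lambda$. Our purpose is to give a short proof of the main theorem of \cite{Go}. The proof is completed in Subsection \ref{sec:main}.

\begin{theorem}[Kobayashi--Hitchin correspondence \cite{Go}]\label{main}
A generalized holomorphic vector bundle over a compact generalized K\"ahler manifold of symplectic type admits an Einstein--Hermitian metric if and only if it is $\psi$-polystable.
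\end{theorem}

The idea is as follows. Fix $h$, write any other metric as $h(f\,\cdot,\cdot)$, and let $K_f$ be its mean curvature. Then $f(K_f-\lambda)$ is the pointwise maximum of a family of \emph{linear} differential expressions $P_af$. So the condition $K_f\le\lambda$ is a system of linear inequalities, and this system makes sense even when $f$ is a semipositive measure. If it had no nonzero solution, the Hahn--Banach theorem would produce a smooth metric with $\int\tr(K_f-\lambda)>0$, which the topological value of $\lambda$ forbids. Thus every bundle, stable or not, has a nonzero subsolution $f$. Testing the inequalities against $(f+\e)^{-1}$ shows that either the kernel of $f$ is destabilizing, or $f$ is invertible and solves \eqref{EH}.

The proof in \cite{Go} follows the continuity method of \cite{UY}. It solves $K_f-\lambda+\e\log f=0$ by an openness argument and a priori estimates, and then studies the blow-up as $\e\to0$. The correspondences of Hu--Moraru--Seyyedali \cite{HMS} and Hu--Huang \cite{HH} concern equations written in bihermitian terms, which in general differ from \eqref{EH}. For ordinary holomorphic bundles there are also proofs by the heat flow \cite{Do1,Do2,Si}, by geodesic rays \cite{JMS}, by a twisted equation \cite{WYY}, and by iteration \cite{CSZ,FXYY}. All of these construct a family of metrics and control its limit. Here there is no such family, no auxiliary nonlinear equation and no Donaldson functional. To our knowledge the argument is new even for holomorphic bundles over K\"ahler manifolds.

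Several of the ingredients have precedents. Weak subbundles, and the principle that the kernel of a degenerate metric destabilizes, come from \cite{UY}. The closest recent work is that of Wang--Yang--Yau \cite{WYY}, who also work with the tensor $fK_f$ and the order on Hermitian forms. Subsolutions were used by Coifman--Semmes \cite{CS} to treat the Dirichlet problem by Perron's method. Hahn--Banach separation as a source of positive currents goes back to Sullivan \cite{Su}, Harvey--Lawson \cite{HL} and Lamari \cite{La}. The formulas of Sections \ref{sec:bochner} and \ref{sec:converse} are analogues of classical ones \cite{Ko,Si}, and versions of most of them appear in \cite{Go}. We prove all that we use.

Section \ref{sec:def} recalls the definitions. Section \ref{sec:bochner} proves a Bochner formula, which carries all the generalized geometry that we need, and derives from it the variation of the mean curvature. Section \ref{sec:converse} shows that Einstein--Hermitian bundles are $\psi$-polystable. Section \ref{sec:construction} constructs the metric.

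\section{Einstein--Hermitian metrics and $\psi$-stability}\label{sec:def}

The definitions in this section are those of \cite{Go}. Throughout, $M$ is compact and connected of real dimension $2n$, and $i=\sqrt{-1}$. Hermitian forms are linear in the first variable, and scalars are identified with multiples of the identity.

\subsection{Generalized K\"ahler structures of symplectic type}

The bundle $T\oplus T^*$ has the pairing $\langle v+\xi,w+\eta\rangle=\frac12(\xi(w)+\eta(v))$, and it acts on forms by $(v+\xi)\cdot\alpha=\iota_v\alpha+\xi\w\alpha$. A \emph{generalized complex structure} is an orthogonal endomorphism of $T\oplus T^*$ with square $-1$ whose $(-i)$-eigenbundle is closed under the Courant bracket.

Let $\omega$ be a symplectic form, $b$ a closed real $2$-form, and $\psi=e^{b-i\omega}$. The annihilator of $\psi$ is the $(-i)$-eigenbundle of a generalized complex structure $\J_\psi$. Let $\J$ be another generalized complex structure, with $(-i)$-eigenbundle $\LL$. The pair $(\J,\J_\psi)$ is a \emph{generalized K\"ahler structure of symplectic type} if $\J$ commutes with $\J_\psi$ and
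\[
G(x,y)=-\langle\J\J_\psi x,y\rangle
\]
is positive definite. We put $|e|^2=G(e,\bar e)$. Since $\LL$ is isotropic and invariant under $\J\J_\psi$, the splitting $(T\oplus T^*)\otimes\mathbb C=\LL\oplus\bar\LL$ is orthogonal for this norm.

For a $2$-form $\alpha$, let $\Lambda\alpha=n\,\alpha\w\omega^{n-1}/\omega^n$. Functions are integrated against the constant multiple $\vol$ of $\omega^n$ that has total mass $1$.

\subsection{Generalized connections and mean curvature}

Let $(E,h)$ be a Hermitian bundle of rank $r$. A \emph{generalized Hermitian connection} is an operator
\[
\D=D^A+V\colon\Gamma(E)\to\Gamma\big(E\otimes(T\oplus T^*)\big),
\]
where $D^A$ is a unitary connection and locally $V=\sum V_l\,v_l$, with $V_l$ skew-Hermitian and $v_l$ real vector fields. Its curvature is
\[
\F(\psi)=F_A\w\psi+d^A(V\cdot\psi)+\sum_{l,m}V_lV_m\;v_l\cdot v_m\cdot\psi .
\]
Let $\langle\alpha,\beta\rangle_s$ be the top-degree part of $\alpha\w\sigma\beta$, where $\sigma=(-1)^{k(k-1)/2}$ on $k$-forms. The \emph{mean curvature} $K$ of $\D$ is the Hermitian part of the $\psi$-component of $\F(\psi)$, that is, of the endomorphism
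\begin{equation}\label{quotient}
\langle\F(\psi),\bar\psi\rangle_s\big/\langle\psi,\bar\psi\rangle_s .
\end{equation}
We write $\D=\pa+\db$ for the components of $\D$ along $\LL$ and $\bar\LL$. The same symbols denote the induced operators on $\End E$, and the components of $d$ on functions.

A \emph{generalized holomorphic structure} on $E$ is an operator $\db\colon\Gamma(E)\to\Gamma(E\otimes\bar\LL)$ that satisfies the Leibniz rule and $\db\circ\db=0$. Each metric $h$ then determines a unique generalized Hermitian connection with $\bar\LL$-component $\db$, the \emph{canonical connection}. Its mean curvature is $K_h$, and $h$ is \emph{Einstein--Hermitian} if \eqref{EH} holds.

\subsection{Weak subbundles and $\psi$-stability}

Let $E$ be generalized holomorphic. Put $\deg E=\int\tr K_h$ and $\mu(E)=\deg E/r$. By Lemma \ref{K} below, $\deg E$ equals $c_1(E)\cdot[\omega]^{n-1}$ up to a fixed positive factor. In particular it is independent of $h$, and the constant in \eqref{EH} must be $\mu(E)$.

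A \emph{weak generalized holomorphic subbundle} of $(E,h)$, or \emph{weak subbundle} for short, is a $W^{1,2}$ section $\pi$ of $\End E$ with
\[
\pi^*=\pi=\pi^2,\qquad(1-\pi)\,\db\pi=0 .
\]
The function $\rank\pi=\tr\pi$ is integer-valued and lies in $W^{1,2}$, so it is constant. We put
\begin{equation}\label{deg}
\deg\pi=\int\big(\tr(\pi K_h)-|\pa\pi|^2\big),\qquad \mu(\pi)=\deg\pi/\rank\pi .
\end{equation}
In \cite{Go} the degree is introduced by integrating the first Chern form of $\pi(E)$ over the open set of full measure where $\pi$ is smooth. Lemma \ref{second} shows that this gives \eqref{deg}, with the same positive factor as for $E$. Since \eqref{deg} makes sense for every $\pi$, our proof never uses the regularity theorem for weak subbundles from \cite{UY}.

\begin{definition}
$E$ is \emph{$\psi$-stable} if $\mu(\pi)<\mu(E)$ for all weak subbundles with $0<\rank\pi<r$. It is \emph{$\psi$-polystable} if it is a direct sum of $\psi$-stable generalized holomorphic subbundles of slope $\mu(E)$.\footnote{The stability of the summands is left implicit in \cite[\S5]{Go}. It is explicit in the last theorem of that paper.}
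\end{definition}

Lemma \ref{indep} shows that these notions do not depend on $h$.

\section{The Bochner formula and the variation of mean curvature}\label{sec:bochner}

\subsection{The Bochner formula}

For a generalized Hermitian connection $\D=D^A+V$, put
\[
B=\sum V_l\,\iota_{v_l}b,\qquad\Phi=\sum V_l\,\iota_{v_l}\omega,\qquad\nabla=D^A+B .
\]
The $1$-forms $B$ and $\Phi$ have skew-Hermitian values, so $\nabla$ is an ordinary unitary connection.

\begin{lemma}\label{K}
$K=\frac i2\Lambda(F_\nabla+\Phi\w\Phi)$.
\end{lemma}

\begin{proof}
Put $\Omega=b-i\omega$ and $\Psi=B-i\Phi$. For a $2$-form $\alpha$, write $\alpha(V,V)=\sum V_lV_m\,\alpha(v_l,v_m)$. We have $d\psi=0$, $v\cdot\psi=\iota_v\Omega\w\psi$ and $v\cdot w\cdot\psi=(\iota_v\Omega\w\iota_w\Omega-\Omega(v,w))\w\psi$. Hence
\[
\F(\psi)=\big(F_A+d^A\Psi+\Psi\w\Psi-\Omega(V,V)\big)\w\psi .
\]
The first three terms form the curvature of $\nabla-i\Phi$, which is $F_\nabla-i\,d^\nabla\Phi-\Phi\w\Phi$. Since $\psi\w\sigma\bar\psi=e^{-2i\omega}$, every $2$-form $\alpha$ satisfies $\langle\alpha\w\psi,\bar\psi\rangle_s=\frac i2(\Lambda\alpha)\langle\psi,\bar\psi\rangle_s$. Also
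\begin{equation}\label{Lam}
\Lambda(\iota_v\omega\w\iota_w\omega)=\omega(v,w),
\end{equation}
so that $\omega(V,V)=\Lambda(\Phi\w\Phi)$. Therefore \eqref{quotient} equals
\[
\tfrac i2\Lambda(F_\nabla+\Phi\w\Phi)+\tfrac12\Lambda d^\nabla\Phi-b(V,V).
\]
The first term is Hermitian and the other two are skew-Hermitian.
\end{proof}

\begin{proposition}[Bochner formula]\label{bochner}
Let $\D=\pa+\db$ be a generalized Hermitian connection over an open subset of $M$. For every smooth section $s$ with compact support,
\[
\int h(Ks,s)=\int\big(|\pa s|^2-|\db s|^2\big).
\]
Equivalently, $K=\pa^*\pa-\db^*\db$.
\end{proposition}

\begin{proof}
Write $e\in(T\oplus T^*)\otimes\mathbb C$ as $e=[v,w]:=v-\iota_vb+\iota_w\omega$. The annihilator of $\psi$ consists of the vectors $[v,iv]$, so $\J_\psi[v,w]=[-w,v]$. Moreover $\langle[v,w],[v',w']\rangle=\frac12(\omega(w,v')+\omega(w',v))$. If $e=e'+e''$ with $e'\in\LL$ and $e''\in\bar\LL$, then $e'-e''=i\J e$. Hence
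\[
|e'|^2-|e''|^2=G(i\J e,\bar e)=i\langle\J_\psi e,\bar e\rangle=\tfrac i2\big(\omega(w,\bar w)+\omega(v,\bar v)\big).
\]
Apply this to the components of $e=\D s$ in a unitary frame of $E$. For this $e$ we have $\iota_w\omega=\nabla s$ and $\iota_v\omega=\Phi s$. By \eqref{Lam},
\[
|\pa s|^2-|\db s|^2=\tfrac i2\Lambda\big(h(\nabla s,\nabla s)+h(\Phi s,\Phi s)\big),
\]
where $h(s\otimes\alpha,s'\otimes\alpha')=h(s,s')\,\alpha\w\bar\alpha'$. Now
\[
h(\Phi s,\Phi s)=h(\Phi\w\Phi\,s,s),\qquad h(\nabla s,\nabla s)=h(F_\nabla s,s)-d\,h(\nabla s,s).
\]
The exact term integrates to zero because $d\omega=0$, and Lemma \ref{K} gives the formula. The operator identity follows by polarization.
\end{proof}

\subsection{Variation of the mean curvature}

Let $e_1,\dots,e_{2n}$ be a local unitary frame of $\LL$. Write $\pa=\sum e_j\pa_j$ and $\db=\sum\bar e_j\db_j$. On functions, $\pa_j$ is a complex vector field $Z_j$, and $\db_j=\bar Z_j$. Since $\D$ is Hermitian,
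\begin{equation}\label{compat}
Z_j\,h(s,s')=h(\pa_js,s')+h(s,\db_js').
\end{equation}
Hence the formal adjoints of $\pa_j$ and $\db_j$ are $-(\db_j+\dv\bar Z_j)$ and $-(\pa_j+\dv Z_j)$, where the divergence is taken with respect to $\vol$.

On $\End E$ we use the inner product $(x,y)=\int\tr(xy^*)$, with norm $\|\cdot\|$. By \eqref{compat}, $(\pa_jx)^*=\db_j(x^*)$. For sections $a=\sum a_je_j$ and $a'=\sum a'_je_j$ of $\End E\otimes\LL$ we abbreviate $a^*xa'=\sum_ja_j^*xa_j'$. Then
\begin{equation}\label{leibniz}
\pa^*a=-\sum_j(\db_j+\dv\bar Z_j)\,a_j,\qquad\pa^*(xa)=x\,\pa^*a-(\pa x^*)^*a .
\end{equation}

Let $E$ be generalized holomorphic. Fix a metric $h$, with canonical connection $\pa+\db$ and mean curvature $K$. Let $\Herm E$ be the bundle of $h$-Hermitian endomorphisms. For a smooth positive definite section $f$ of $\Herm E$, let $K_f$ be the mean curvature of the metric $h_f=h(f\,\cdot,\cdot)$.

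\begin{proposition}\label{variation}
The canonical connection of $h_f$ is $\pa+f^{-1}\pa f+\db$, and $K_f=K+\pa^*(f^{-1}\pa f)$. Consequently
\begin{equation}\label{fK}
fK_f=\pa^*\pa f+fK+(\pa f)^*f^{-1}\pa f .
\end{equation}
\end{proposition}

\begin{proof}
Put $a=f^{-1}\pa f$. By \eqref{compat}, passing from $h$ to $h_f$ replaces $\pa_j$ by $f^{-1}\circ\pa_j\circ f=\pa_j+a_j$. By Proposition \ref{bochner},
\[
K=\sum_j\big((\pa_j+\dv Z_j)\circ\db_j-(\db_j+\dv\bar Z_j)\circ\pa_j\big),
\]
and the same formula with $\pa_j+a_j$ in place of $\pa_j$ gives $K_f$. Subtracting, we get $K_f-K=\pa^*a$. Then \eqref{fK} follows from \eqref{leibniz} applied to $\pa f=fa$.
\end{proof}

\subsection{Linear analysis}

On functions, Proposition \ref{bochner} gives $\Delta:=\pa^*\pa=\frac12d^*d$. Thus $\Delta$ is the nonnegative Laplacian of a Riemannian metric with a smooth weight. On $\End E$, the operator $\pa^*\pa$ has the same scalar principal symbol as $\Delta$, and $\tr\pa^*\pa x=\Delta\tr x$. We use the Sobolev embedding theorem and the following standard facts (see \cite{Gr,Ta}).

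\begin{itemize}
\item[(L1)] The equation $\Delta u=\rho$ has a smooth solution whenever $\rho$ is smooth and $\int\rho=0$. For $t>0$ the operator $H_t=e^{-t\Delta}$ has a smooth positive symmetric kernel $H_t(x,y)$, and $H_t1=1$. The measure $H_t(x,\cdot)\vol$ tends to the Dirac mass at $x$ as $t\to0$.
\item[(L2)] The operator $\pa^*\pa+1$ on $\End E$ is an isomorphism $W^{m+2,q}\to W^{m,q}$ for $m\in\mathbb Z$ and $1<q<\infty$. It is also an isomorphism $C^{m+2,\alpha}\to C^{m,\alpha}$ for $m\ge0$ and $0<\alpha<1$.
\end{itemize}

Let $\HH$ be the algebra of bounded $W^{1,2}$ sections of $\End E$. The Leibniz rule holds in $\HH$, and $x^{-1}\in\HH$ whenever $x\in\HH$ has a bounded inverse. By mollification, every $x\in\HH$ is the limit, in $W^{1,2}$ and almost everywhere, of uniformly bounded smooth sections. These can be chosen positive definite if $x\ge0$.

\section{Einstein--Hermitian bundles are $\psi$-polystable}\label{sec:converse}

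Let $\pi$ be a weak subbundle, with image $F$. Differentiating $\pi^2=\pi$ shows that each $\db_j\pi$ maps $E$ into $F$ and vanishes on $F$. Its adjoint $\pa_j\pi$ therefore maps $F$ into $F^\perp$ and vanishes on $F^\perp$. The next two lemmas justify the definitions of Section \ref{sec:def}.

\begin{lemma}\label{second}
On any open set where $\pi$ is smooth, $F$ is a generalized holomorphic subbundle, and its mean curvature satisfies $\tr K^F=\tr(\pi K)-|\pa\pi|^2$.
\end{lemma}

\begin{proof}
For a section $s$ of $F$ we have $\db s=\pi\db s$ and the orthogonal sum $\pa s=\pi\pa s+(\pa\pi)s$. So $\pi\D$ is the canonical connection of $F$. For compactly supported $s$, Proposition \ref{bochner} applied to $E$ and to $F$ gives
\[
\int h(Ks,s)=\int\big(h(K^Fs,s)+|(\pa\pi)s|^2\big).
\]
Hence $K^F=\pi K\pi-(\pa\pi)^*\pa\pi$ on $F$. Now take the trace.
\end{proof}

By Lemma \ref{K}, $\tr K^F$ is a fixed positive multiple of $\Lambda c_1(F,\pi\nabla)$. So \eqref{deg} is the degree of \cite{Go}. One may equally use the Chern form of $\pi D^A$: the difference is a multiple of $d\tr(\pi B)$, and $\int\Lambda\,d\tr(\pi B)=0$ because $\tr(\pi B)\in W^{1,2}$.

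\begin{lemma}\label{indep}
Let $h_f$ be another metric, and let $\pi'$ be the $h_f$-orthogonal projection onto $F$. Then $\pi'$ is a weak subbundle of $(E,h_f)$, with the same rank and degree as $\pi$.
\end{lemma}

\begin{proof}
We have $\pi'=(\pi f\pi+1-\pi)^{-1}\pi f\in\HH$, together with $\pi\pi'=\pi'$ and $\pi'\pi=\pi$. Differentiating $\pi\pi'=\pi'$ gives $\db\pi'=\pi\db\pi'$. So $\pi'$ is a weak subbundle, and $\db_j\pi'$ also maps $E$ into $F$ and vanishes on $F$.

Put $a=f^{-1}\pa f$. Below, we sum over $j$. We have
\[
\int\tr(\pi'\pa^*a)=\int\tr(a_j\db_j\pi')=\int\tr\big([a_j,\pi']\,\db_j\pi'\big).
\]
So by Proposition \ref{variation} the terms containing $a$ cancel from the degree of $\pi'$, and
\[
\deg\pi'=\int\tr\big(\pi'K-\pa_j\pi'\,\db_j\pi'\big).
\]
Differentiating $\pi'\pi=\pi$ gives $(\pa\pi')\pi=(1-\pi')\pa\pi$. It follows that $\tr(\pa_j\pi'\,\db_jy)=\tr(\pa_j\pi\,\db_jy)$ for $y=\pi$ and $y=\pi'$. Therefore
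\[
\int\tr\big(\pa_j\pi'\,\db_j\pi'-\pa_j\pi\,\db_j\pi\big)
=\int\tr\big(\pa_j\pi\,\db_j\pi'-\db_j\pi\,\pa_j\pi'\big)
=\int\tr\big([K,\pi]\pi'\big).
\]
The last step is the Bochner formula on $\End E$, whose mean curvature is $[K,\cdot\,]$ by Lemma \ref{K}. Since $\tr([K,\pi]\pi')=\tr(K(\pi'-\pi))$, we get $\deg\pi'=\deg\pi$.
\end{proof}

\begin{proposition}\label{easy}
If $E$ has an Einstein--Hermitian metric $h$, then $E$ is $\psi$-polystable.
\end{proposition}

\begin{proof}
By \eqref{deg}, every weak subbundle of $(E,h)$ satisfies $\deg\pi=\mu(E)\rank\pi-\|\pa\pi\|^2$. If $E$ is not $\psi$-stable, there is therefore a $\pi$ with $0<\rank\pi<r$ and $\pa\pi=0$. This $\pi$ is smooth by (L2), and $\D\pi=0$ because $\pi$ is Hermitian. So $E=\pi E\oplus(1-\pi)E$ is a sum of generalized holomorphic subbundles, both Einstein--Hermitian with constant $\mu(E)$. Induction on the rank finishes the proof.
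\end{proof}

\section{Construction of the metric by separation}\label{sec:construction}

\subsection{Subsolutions}

Let $E$ be any generalized holomorphic bundle, and put $\lambda=\mu(E)$ and $\hK=K-\lambda$. Replacing $h$ by $e^uh$ adds $\Delta u$ to $K$. So by (L1) we may assume that
\[
\tr\hK=0 .
\]
For a smooth section $a$ of $\End E\otimes\LL$, define a linear operator on Hermitian sections by
\[
P_af=\pa^*\pa f+f\hK+a^*\pa f+(\pa f)^*a-a^*fa .
\]
If $f$ is smooth and positive definite, completing the square in \eqref{fK} gives
\begin{equation}\label{square}
f(K_f-\lambda)=P_af+(\pa f-fa)^*f^{-1}(\pa f-fa).
\end{equation}
The left side and the last term are Hermitian, and every smooth Hermitian section is a difference of positive definite ones. So $P_a$ maps sections of $\Herm E$ to sections of $\Herm E$. By \eqref{square},
\begin{equation}\label{convex}
P_af\le f(K_f-\lambda),\qquad\text{with equality for }a=f^{-1}\pa f .
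\end{equation}

\begin{definition}
A \emph{subsolution} is a nonnegative $\Herm E$-valued measure $f$ such that $P_af\le0$, in the sense of distributions, for every smooth $a$.
\end{definition}

The construction has four steps.

\medskip
\noindent Step 1. A nonzero subsolution $f$ exists.\\
Step 2. It lies in $\HH$.\\
Step 3. Its determinant is constant, and its kernel is a weak subbundle $\pi$ with $\deg\pi\ge\lambda\rank\pi$.\\
Step 4. If $\det f>0$, then $h_f$ is a smooth Einstein--Hermitian metric.

\subsection{Step 1: existence of a subsolution}

\begin{proposition}\label{step1}
There is a nonzero subsolution.
\end{proposition}

\begin{proof}
In the real Banach space $C^0(\Herm E)$, let $\mathcal P$ be the open convex cone of everywhere positive definite sections. Let $P_a^t$ be the formal adjoint of $P_a$ on $\Herm E$. Let $\mathcal C$ be the convex cone of all nonempty finite sums
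\[
c=\sum_lP_{a_l}^t\,k_l,\qquad a_l,\,k_l\ \text{smooth},\quad k_l\in\mathcal P .
\]
Given such a $c$, put $k=\sum k_l$ and $g=k^{-1}$. By \eqref{convex},
\[
(g,c)=\sum_l(P_{a_l}g,k_l)\le\big(g(K_g-\lambda),k\big)=\int\tr(K_g-\lambda)=0 .
\]
As $g$ is positive definite, $c\notin\mathcal P$. Thus $\mathcal C$ and $\mathcal P$ are disjoint convex cones, and $\mathcal P$ is open. By the Hahn--Banach theorem there is a continuous linear functional $f$ that is positive on $\mathcal P$ and nonpositive on $\mathcal C$. The first property says that $f$ is a nonzero nonnegative measure. The second says that $P_af\le0$ for all $a$.
\end{proof}

\subsection{Step 2: boundedness}

Fix a nonzero subsolution $f$. Constants $C$ may depend on $f$ and may change from line to line.

\begin{proposition}\label{step2}
We have $f\in\HH$. For all $k\in\HH$ with $k\ge0$ and all $a\in L^2(\End E\otimes\LL)$,
\begin{equation}\label{weak}
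N(k,a):=(\pa f,\pa k)+\int\tr\Big[k\big(f\hK+a^*\pa f+(\pa f)^*a-a^*fa\big)\Big]\le0 .
\end{equation}
\end{proposition}

\begin{proof}
The nonnegative measure $\tau=\tr f$ dominates the entries of $f$ in any unitary frame. So the trace of $P_0f\le0$ gives $\Delta\tau\le C\tau$. For a smooth function $\varphi>0$, it follows that $e^{Ct}\tau(H_t\varphi)$ is nondecreasing in $t$. Since the kernel of $H_1$ is bounded,
\[
\tau(\varphi)\le e^C\tau(H_1\varphi)\le C'\int\varphi .
\]
Hence $\tau$, and with it $f$, has a bounded density.

Next, pair $P_af\le0$ with the identity. This gives $2\,\mathrm{Re}\,(f,\pa^*a)\le C(1+\|a\|^2)$ for all smooth $a$, so $\pa f\in L^2$. As $f$ is Hermitian, also $\db f\in L^2$. Thus $\D f=D^Af+[V,f]$ lies in $L^2$, and $f\in\HH$.

For smooth $a$ and smooth $k>0$, inequality \eqref{weak} is the statement $(P_af,k)\le0$. The general case follows by approximating first $a$ in $L^2$, and then $k$, using dominated convergence.
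\end{proof}

\subsection{Step 3: the kernel and the determinant}

\begin{proposition}\label{step3}
The function $\det f$ is constant. The orthogonal projection $\pi$ onto $\ker f$ is a weak subbundle, and $\deg\pi\ge\lambda\rank\pi$.
\end{proposition}

\begin{proof}
For $0<\e\le1$ put
\[
g=(f+\e)^{-1},\qquad a=g\,\pa f,\qquad p=\e g=1-gf,\qquad w=\det(f+\e).
\]
Then $\pa g=-ag$, $\tr a=\pa\log w$ and $(\pa f)^*a=a^*(f+\e)a$. Let $\varphi\ge0$ be a bounded $W^{1,2}$ function, and take $k=\varphi g$ in \eqref{weak}. We have
\[
(\pa f,\pa k)=(\pa\log w,\pa\varphi)-\int\varphi\tr(g\,a^*\pa f).
\]
The last integral cancels the term $a^*\pa f$ in \eqref{weak}. The remaining terms are $(\pa f)^*a-a^*fa=\e\,a^*a$ and $\tr(gf\hK)=-\tr(p\hK)$. Hence
\begin{equation}\label{key}
(\pa\log w,\pa\varphi)+\int\varphi\,|a\,p^{1/2}|^2\le\int\varphi\tr(p\hK).
\end{equation}
We use two choices of $\varphi$.

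\emph{Take $\varphi=w$.} The endomorphism $wg$ is the adjugate of $f+\e$, so it is bounded uniformly in $\e$. So is $w$. Thus \eqref{key} gives
\[
\|\pa w\|^2\le C\int w^{-1}|\pa w|^2\le C\e\int\tr(wg\hK)=O(\e).
\]
Since $w$ is real and tends to $\det f$ in $L^\infty$, the function $\det f$ is constant.

\emph{Take $\varphi=1$.} We have $0\le p\le1$ and $\pa p=-(a\,p^{1/2})\,p^{1/2}$. So
\[
\|\pa p\|^2\le\|a\,p^{1/2}\|^2\le\int\tr(p\hK)\le C .
\]
As $\e\to0$, both $p$ and $p^{1/2}$ converge boundedly to $\pi$ almost everywhere. Hence $\pi\in W^{1,2}$ and $\pa p\to\pa\pi$ weakly in $L^2$. By lower semicontinuity,
\begin{equation}\label{destab}
\|\pa\pi\|^2\le\int\tr(\pi\hK).
\end{equation}
Moreover,
\[
\|(\pa p)(1-\pi)\|_{L^1}\le\|a\,p^{1/2}\|\;\|p^{1/2}(1-\pi)\|\longrightarrow0 .
\]
So $(\pa\pi)(1-\pi)=0$, and taking adjoints gives $(1-\pi)\db\pi=0$. Thus $\pi$ is a weak subbundle. By \eqref{deg}, inequality \eqref{destab} says that $\deg\pi\ge\lambda\rank\pi$.
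\end{proof}

\subsection{Step 4: the nondegenerate case}

In this subsection we assume that the constant $\det f$ is positive. Since $f$ is bounded, $f^{-1}\in\HH$.

\begin{lemma}\label{solution}
When tested against any element of $\HH$, $f$ satisfies
\begin{equation}\label{eq}
\pa^*\pa f+f\hK+(\pa f)^*f^{-1}\pa f=0 .
\end{equation}
\end{lemma}

\begin{proof}
For Hermitian $k\in\HH$, the pairing of the left side with $k$ is $N(k):=N(k,f^{-1}\pa f)$. This is linear in $k$, and nonpositive when $k\ge0$. For $k=f^{-1}$ the two gradient terms cancel, so $N(f^{-1})=\int\tr\hK=0$. For any Hermitian $k\in\HH$ and small $t>0$ we have $f^{-1}\pm tk\ge0$. Hence $N(k)=0$. Finally, the Hermitian elements span $\HH$ over $\mathbb C$.
\end{proof}

It remains to prove that $f$ is smooth.

\begin{lemma}\label{continuous}
$f$ agrees almost everywhere with a continuous section.
\end{lemma}

\begin{proof}
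Let $\Sigma$ be the essential graph of $f$, that is, the support of the measure $f_*\vol$ on the total space of $\Herm E$. It is compact, it contains $f(y)$ for almost every $y$, and its fibres $\Sigma_x$ are nonempty. All its elements are positive definite with the same determinant. It suffices to show that each $\Sigma_x$ is a single point, since a compact graph is the graph of a continuous section.

Let $k$ be a smooth positive definite section and put $u=\tr(kf)$. By \eqref{eq} and the Leibniz rule, there are positive constants depending on $k$ such that
\[
\Delta u\le\tr(k\,\pa^*\pa f)+C(1+|\pa f|)\le-\delta|\pa f|^2+C'(1+|\pa f|)\le C'' .
\]
Hence $H_tu+C''t$ is nondecreasing in $t$. So for each $t>0$ it is a continuous function that dominates $u$ almost everywhere, and its value at $x$ is at least $\operatorname{ess\,lim\,sup}_{y\to x}u(y)$. The reverse inequality holds in the limit $t\to0$, because the heat kernel concentrates at $x$. Therefore
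\[
\lim_{t\to0}H_tu(x)=\operatorname*{ess\,lim\,sup}_{y\to x}u(y)=m(k(x)),
\qquad\text{where}\quad m(\kappa):=\max_{X\in\Sigma_x}\tr(\kappa X).
\]
The left side is additive in $k$. So $m$ is additive on the positive definite endomorphisms of $E_x$.

Choose $X_0\in\Sigma_x$ with $\tr X_0=m(1)$. For $X\in\Sigma_x$ and $0<\kappa<1$,
\[
\tr(\kappa X)+\tr\big((1-\kappa)X_0\big)\le m(\kappa)+m(1-\kappa)=\tr X_0 .
\]
Thus $\tr(\kappa(X_0-X))\ge0$ for all such $\kappa$, which means $X\le X_0$. As $\det X=\det X_0>0$, we get $X=X_0$.
\end{proof}

\begin{proposition}\label{step4}
$f$ is smooth, and $h_f$ is Einstein--Hermitian.
\end{proposition}

\begin{proof}
Let $g$ be a smooth Hermitian section, and put $\eta=1-gf^{-1}$. Testing \eqref{eq} against $f^{-1}gx$, with $x$ smooth, gives $\pa^*(gf^{-1}\pa f)=-g\hK-(\pa g)^*f^{-1}\pa f$. So $f$ solves a linear equation
\[
Sf=R,\qquad\text{where}\quad Sx:=\pa^*\pa x+x-\pa^*(\eta\,\pa x)\quad\text{and}\quad|R|\le C_g(1+|\pa f|).
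\]
By Lemma \ref{continuous}, we can make $\sup|\eta|$ as small as we like by the choice of $g$.

Suppose that $f\in W^{1,q_0}$ with $q_0\ge2$. Let $q_0<q_1<\infty$ satisfy $1/q_1>1/q_0-1/(2n)$. Then $R\in L^{q_0}\subset W^{-1,q_1}$. By (L2), if $\sup|\eta|$ is small enough, $S\colon W^{1,q}\to W^{-1,q}$ is invertible both for $q=2$ and for $q=q_1$. Hence $f\in W^{1,q_1}$.

Starting from $q_0=2$ and repeating, we find that $f\in W^{1,q}$ for every $q<\infty$. Then \eqref{eq} and (L2) give $f\in W^{2,q}$ for every $q<\infty$, so $f\in C^{1,\alpha}$. They also show that $f\in C^{m,\alpha}$ implies $f\in C^{m+1,\alpha}$ for $m\ge1$. Thus $f$ is smooth. By \eqref{fK}, equation \eqref{eq} reads $f(K_f-\lambda)=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
A bundle with an Einstein--Hermitian metric is $\psi$-polystable by Proposition \ref{easy}.

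Conversely, suppose first that $E$ is $\psi$-stable. Take a nonzero subsolution $f$, which exists by Proposition \ref{step1}, and let $\pi$ be the projection onto its kernel. By Proposition \ref{step3}, $\pi$ is a weak subbundle with $\deg\pi\ge\mu(E)\rank\pi$. Since $f\ne0$, we have $\rank\pi<r$, so stability forces $\pi=0$. The constant $\det f$ is therefore positive, and $h_f$ is Einstein--Hermitian by Proposition \ref{step4}.

If $E$ is $\psi$-polystable, each of its stable summands now has an Einstein--Hermitian metric with constant $\mu(E)$. The orthogonal sum of these metrics is Einstein--Hermitian on $E$.
\end{proof}

\end{document}
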